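\documentclass{amsart}

\usepackage[english]{babel}
\usepackage{bm}
\usepackage{fullpage}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\U{\mathsf{U}}
\def\D{\mathsf{D}}
\def\x{\boldsymbol{x}}
\def\y{\boldsymbol{y}}
\def\z{\boldsymbol{z}}
\def\bb{\boldsymbol{b}}
\def\pp{\boldsymbol{p}}
\def\uu{\boldsymbol{u}}
\def\vv{\boldsymbol{v}}
\def\ww{\boldsymbol{w}}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\sgn}{sgn}

\title{Sierksma's conjecture outside the max-plus world:\\
separated sets and ten points in the plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
According to Sierksma's conjecture, any $(d+1)(q-1)+1$ points in $\R^d$ have at
least $((q-1)!)^d$ Tverberg partitions into $q$ parts. Gaubert and Meunier proved
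its max-plus counterpart. We obtain the exact bound for the usual convexity in two
situations. It holds, for all $d$ and $q$, under a separation condition, and this
result contains the max-plus one. It holds with no condition for $d=2$ and $q=4$:
ten points in the plane always have at least $36$ Tverberg partitions. Moreover,
ten generic points with exactly $36$ partitions must be separated.
\end{abstract}

\maketitle

\section{Introduction}

The following theorem is due to Birch \cite{Birch59} in the plane and to Tverberg
in general.

\begin{theorem}[Tverberg's theorem \cite{Tverberg66}]
Any $(d+1)(q-1)+1$ points in $\R^d$ can be split into $q$ parts whose convex hulls
share a point.
\end{theorem}

Such a splitting is a {\em Tverberg partition}. If $q-1$ points are placed at each
vertex of a simplex and one more at its center, there are exactly $((q-1)!)^d$ of
them. In 1979, Sierksma \cite{Sierksma79} predicted that no configuration has
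fewer.

\medskip

\paragraph{\bf Conjecture} (Sierksma's Dutch cheese conjecture) Any
$(d+1)(q-1)+1$ points in $\R^d$ have at least $((q-1)!)^d$ unordered Tverberg
partitions into $q$ parts.

\medskip

General lower bounds were found by Vu\v{c}i\'c and \v{Z}ivaljevi\'c \cite{VZ93},
by Hell \cite{Hell07,Hell08a} and by M.~Blagojevi\'c and P.~Blagojevi\'c
\cite{BB26}. The recent preprint \cite{Asymp26} gives $((q-1)!)^d e^{-O(dq)}$.
Exact results are much rarer. The cases $d=1$ and $q=2$ are immediate. The only
other confirmed case listed in \cite{BB26,Soberon26} is that of seven points in
the plane. It was settled by Hell \cite{Hell08b}, and Sober\'on \cite{Soberon26}
has given an elementary proof.

The exact bound is also known in two degenerations of the usual convexity:
max-plus convexity, by Gaubert and Meunier \cite{GM10}, and stair-convexity, by
Bukh, Loh and Nivasch \cite{BLN17}. The first aim of this paper is to find a
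condition on ordinary point sets that accounts for the max-plus result. Call a set
$X$ of $(d+1)(q-1)+1$ points in $\R^d$ {\em separated} if, for some $\vv\in X$,
the set $Y:=X\setminus\{\vv\}$ has a partition into classes $A_0,\ldots,A_d$ of
$q-1$ points each such that
\begin{equation}\label{eq:sep}
\bigcap_{j=0}^{d}\conv(Y\setminus A_j)=\emptyset .
\end{equation}
Nothing is asked of the position of $\vv$. In Section \ref{sec:separated}, we
prove the conjecture for all separated sets (Theorem \ref{thm:separated}) and
deduce the theorem of Gaubert and Meunier.

The second aim is to settle the next planar case in full. This is our main result.

\begin{theorem}[Sierksma's conjecture for $d=2$ and $q=4$]\label{thm:main}
Any ten points in the plane have at least $36$ unordered Tverberg partitions into
four parts.
\end{theorem}

For comparison, the planar bound $4(q-2)!$ of \cite{Soberon26} gives $8$ here. We
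show that ten generic points that are not separated have at least $38$ partitions
(Theorem \ref{thm:gap}). Every generic minimizer is therefore separated, which
bears on the question of B\'ar\'any and Kalai about the cases of equality
\cite[Problem 4.3]{BK22}. As in \cite{Birch59,Soberon26}, we work with the polygon
of centerpoints, studied in Section \ref{sec:center}. The count of Section
\ref{sec:cheese} rests on a system of five signs attached to the points of this
polygon. It forces each halving segment either to cross another one inside the
polygon or to create additional partitions on the boundary. We do not settle the
conjecture for arbitrary planar sets when $q\geq5$.

\bigskip

\paragraph{\bf Notation: } Points and vectors are written in bold. Points are
labelled, so that some of them may coincide. The number of unordered Tverberg
partitions of $X$ into $q$ parts is $T(X)$. We put $k:=q-1$ and $N:=(d+1)k$, and
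we write $[q]$ for $\{1,\ldots,q\}$. For $\y\in\R^d$, we let
$\bar{\y}:=(\y,1)\in\R^{d+1}$.

\section{Separated sets}
\label{sec:separated}

\begin{theorem}[Sierksma's conjecture for separated sets]\label{thm:separated}
Let $q\geq2$ and $d\geq1$. A separated set of $N+1$ points in $\R^d$ has at least
$((q-1)!)^d$ unordered Tverberg partitions in which no part contains two points of
the same class.
\end{theorem}

The special case in which $\vv$ is the only centerpoint, and can be taken as a
part by itself, is observed in \cite{Soberon26}. Our proof combines two known
tools: the tensor construction of Sarkaria \cite{Sarkaria92}, in the form given by
B\'ar\'any and Onn \cite{BO97}, and the degree of maps defined on chessboard
complexes, which comes from the work on the colored Tverberg theorem
\cite{BMZ15,VrZ11}. The idea of approaching the conjecture through a signed count
goes back to \cite{Sarkaria97}. Condition \eqref{eq:sep} allows us to compute the
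degree as an integer, where the colored Tverberg theorem uses only a congruence.

\begin{proof}
Choose $\uu_1,\ldots,\uu_q$ spanning $\R^k$ and summing to $\boldsymbol{0}$. For
vectors $\ww_i\in\R^{d+1}$, we have
\begin{equation}\label{eq:tensor}
\sum_{i=1}^q\uu_i\otimes\ww_i=\boldsymbol{0}\qquad\mbox{if and only if}\qquad
\ww_1=\cdots=\ww_q .
\end{equation}
Let $K_j$ be the simplicial complex on $A_j\times[q]$ whose faces are the graphs
of the injective maps from subsets of $A_j$ to $[q]$. If
$A_j=\{\y_1,\ldots,\y_k\}$, then
$$\zeta_j:=\sum_{\pi\in S_q}\sgn(\pi)\,
\big[(\y_1,\pi(1)),\ldots,(\y_k,\pi(k))\big]$$
is a reduced cycle: the face obtained by omitting $\y_m$ arises from two
permutations that differ by the transposition of $m$ and $q$. Hence
$\zeta:=\zeta_0*\cdots*\zeta_d$ is an $(N-1)$-cycle of the join
$K:=K_0*\cdots*K_d$, in which each facet has coefficient $\pm1$.

Let $F:K\rightarrow\R^k\otimes\R^{d+1}=\R^N$ be affine on the faces, with
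$F(\y,i):=\uu_i\otimes\bar{\y}$. This map misses the origin. Indeed, by
\eqref{eq:tensor}, a zero would give $q$ disjoint subsets of $Y$ whose convex
hulls share a point. For each $j$, one of these subsets avoids $A_j$, since
$|A_j|<q$. The common point would then contradict \eqref{eq:sep}.

Thus $F/\|F\|$ has a degree on $\zeta$. Call $\ww\in\R^N$ {\em generic} if it is
not in the linear span of the images of any $N-1$ vertices. For such a $\ww$, the
degree is a sum of terms $\pm1$, one for each facet whose image generates a cone
containing $\ww$.

To compute the degree, move the points of each $A_j$ along straight lines to the
barycenter $\bb_j$ of $A_j$. The convex hulls in \eqref{eq:sep} can only shrink,
so \eqref{eq:sep} holds throughout and the degree does not change. The points
$\bb_0,\ldots,\bb_d$ are affinely independent: otherwise two disjoint subfamilies
would have a common point in their convex hulls, and this point would violate
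\eqref{eq:sep}. Use the basis $\bar{\bb}_0,\ldots,\bar{\bb}_d$ to write $\R^N$ as
a sum of $d+1$ copies of $\R^k$. The final map is then the join of the maps
$K_j\rightarrow\R^k$ given by $(\y,i)\mapsto\uu_i$. A generic vector of $\R^k$
lies in the cone generated by exactly one $k$-subset of the $\uu_i$, so it is
covered by $k!$ facets of $K_j$. These facets all contribute the same sign,
because
$$\det(\uu_{\pi(1)},\ldots,\uu_{\pi(k)})=\sgn(\pi)\det(\uu_1,\ldots,\uu_k).$$
The degree is therefore $\pm(k!)^{d+1}$.

Return to the original points. Every generic vector lies in the cones of at least
$(k!)^{d+1}$ facets. These cones are closed and finite in number, so the same is
true of every vector, and in particular of $-\uu_q\otimes\bar{\vv}$. A facet
distributes $Y$ among $q$ numbered parts. If its cone contains
$-\uu_q\otimes\bar{\vv}$, add $\vv$ to the last part. By \eqref{eq:tensor}, some
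vector is a nonnegative combination of the $\bar{\y}$ in each of the parts, and
its last coordinate is at least $1$. So we have a Tverberg partition. An unordered
partition is obtained at most $k!$ times in this way, which leaves at least
$(k!)^d$ of them.
\end{proof}

Max-plus configurations are limits of separated sets, in the following sense. For
$\x=(x_1,\ldots,x_d)$, put $t^{\x}:=(t^{x_1},\ldots,t^{x_d})$.

\begin{corollary}\label{cor:maxplus}
For $(\x_1,\ldots,\x_{N+1})\in(\R^d)^{N+1}$ outside finitely many hyperplanes, and
for all sufficiently large $t$, the points $t^{\x_1},\ldots,t^{\x_{N+1}}$ are
separated. In particular, they satisfy Sierksma's conjecture.
\end{corollary}

\begin{proof}
Set $x_{i,0}:=0$. Among the maps $c:[N]\rightarrow\{0,\ldots,d\}$ taking each
value $k$ times, choose one that maximizes $\sum_ix_{i,c(i)}$. Outside finitely
many hyperplanes, it is unique. Strict complementary slackness for the
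transportation problem gives $\lambda_0,\ldots,\lambda_d$ such that, for each
$i\in[N]$, the maximum of $\lambda_j+x_{i,j}$ is attained only at $j=c(i)$. Let
$A_j$ consist of the $t^{\x_i}$ with $c(i)=j$. With the convention $y_0=1$, the
affine functions
$$f_j(\y):=t^{\lambda_j}y_j-\frac1{d+1}\sum_{l=0}^dt^{\lambda_l}y_l$$
sum to zero. For large $t$, the function $f_j$ is negative on all the classes
other than $A_j$. This implies \eqref{eq:sep}.
\end{proof}

\subsection*{Remark:} Suppose that a fixed partition is a Tverberg partition of
the $t^{\x_i}$ for arbitrarily large $t$. Along a subsequence, the logarithms in
base $t$ of the convex coefficients converge in $[-\infty,0]$, and the limits show
that it is a max-plus Tverberg partition of the $\x_i$. By the same compactness,
max-plus Tverberg partitions persist when the $\x_i$ tend to arbitrary points of
$(\R\cup\{-\infty\})^d$. Corollary \ref{cor:maxplus} thus implies the max-plus
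Sierksma theorem of \cite{GM10}.

\section{The centerpoints of ten points}
\label{sec:center}

From now on, $d=2$ and $q=4$. A set $X$ of ten points is {\em generic} if no three
of its points are collinear and no point outside $X$ lies on three lines spanned
by $X$. {\em Throughout this section, $X$ is generic and is not separated.}

A {\em segment} always joins two points of $X$. A {\em crossing} is a point
outside $X$ that lies on two segments. A point is {\em regular} if it lies on no
line spanned by $X$. The {\em weight} $w(\x)$ is the number of Tverberg partitions
whose four convex hulls meet exactly in $\{\x\}$, so that
$T(X)\geq\sum_{\x}w(\x)$. Finally, $C$ is the set of points $\x$ such that every
closed half-plane containing $\x$ contains at least four points of $X$.

We record how $X$ is seen from a point $\x$ as follows. Turn a directed line
counterclockwise about $\x$. Write $\D$ each time its forward ray passes a point
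of $X\setminus\{\x\}$, and $\U$ each time its backward ray does. After a
half-turn, the same points come back in the same order, with $\U$ and $\D$
exchanged. The letters written during any half-turn form a {\em word} at $\x$. A
triangle contains $\x$ in its interior exactly when its three letters are written
at distinct times and alternate, that is, read $\U\D\U$ or $\D\U\D$. A {\em run}
of a word is a maximal string of consecutive equal letters.

The assumption that $X$ is not separated is used only through the next two lemmas.

\begin{lemma}\label{lem:runs}
There is no regular point at which nine points of $X$ have the word
$\D\D\D\,\U\U\U\,\D\D\D$.
\end{lemma}

\begin{proof}
Otherwise, take the three runs as classes. Choose directions
$\theta_0<\cdots<\theta_5$ between the successive runs of a full turn, with
$\theta_{i+3}=\theta_i+\pi$. The open half-planes to the left of the corresponding
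lines contain alternately two classes and one class. The three that contain two
classes omit three different classes. They have no common point, since the
successive angles between their directions are all smaller than $\pi$. Hence
\eqref{eq:sep} holds.
\end{proof}

The proof of the second lemma follows Cases 1 and 4 of \cite{Soberon26}.

\begin{lemma}\label{lem:interior}
The set $C$ is a convex polygon with nonempty interior.
\end{lemma}

\begin{proof}
The set $C$ is the intersection of the convex hulls of the seven-point subsets of
$X$. It is therefore an intersection of finitely many closed half-planes, each
bounded by a line spanned by $X$ and missing at most three points of $X$. By
Tverberg's theorem, it contains a point $\x$.

Suppose that $C$ has no interior. By Helly's theorem, a minimal subfamily of these
half-planes with no common interior point has two or three members. By minimality,
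all their boundaries pass through $\x$. Two such half-planes would be opposite,
giving $|X|\leq3+3+2$. So there are three of them, $H_0,H_1,H_2$, and their
intersection is $\{\x\}$. The sets $A_j:=X\setminus H_j$ have at most three points
each, and they cover $Y:=X\setminus\{\x\}$. Hence $\x\in X$ and the $A_j$
partition $Y$ into triples. The boundary of $H_j$ contains only one point of $Y$,
so $\conv(Y\setminus A_j)\subseteq H_j\setminus\{\x\}$. Thus $X$ is separated, a
contradiction.
\end{proof}

Let $\x\notin X$. When the line through $\x$ with direction $\theta$ misses $X$,
let $g(\theta)$ be the number of points of $X$ on its left, minus $5$. The
function $g$ goes up by one at each $\U$ and down by one at each $\D$, and
$\x\in C$ if and only if $|g|\leq1$. At a regular point of $C$, the letters
therefore fall into consecutive {\em blocks} of two, with $g=0$ between blocks.
Give a block the sign $+$ if it is $\U\D$ and the sign $-$ if it is $\D\U$.
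Numbering the blocks in order, we get signs
$$s_i\in\{+,-\}\quad(i\in\Z),\qquad s_{i+5}=-s_i .$$
The directions at which letters are written depend continuously on $\x$, so a
numbering of the blocks can be carried along any path in $C\setminus X$.

When $\x$ crosses a single line spanned by $X$, two adjacent letters are exchanged
in each half-turn. If $\x$ does not cross the segment itself, these letters are
equal and the word is unchanged. If it does, they are different, and there are two
cases. If they belong to two neighboring blocks, then $|g|$ reaches $2$ and $\x$
leaves $C$. If they form a block, then $\x$ stays in $C$, and this block and its
translates by multiples of $5$ change sign.

We call the intersection of $C$ with a segment that meets its interior a
{\em chord}. When $\x$ crosses a chord, there is exactly one index $i$ modulo $10$
for which $s_i$ passes from $-$ to $+$. We say that $i$ is {\em raised}, and that
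it is raised {\em early} if $s_{i-2}=-$ at that moment.

\begin{lemma}\label{lem:weight}
Let $\x\in C$ be a crossing. The letters of the six points that are not endpoints
of the two segments form three blocks in a suitable half-turn. If their signs
alternate, then $w(\x)=4$. Otherwise $w(\x)=2$.
\end{lemma}

\begin{proof}
A line through $\x$ that misses $X$ has one endpoint of each of the two segments
on its left. So $g$ is also the number of the six other points on the left, minus
$3$, and these points form blocks. By genericity, the two segments are parts of
every partition counted by $w(\x)$. It remains to split the six letters into two
alternating triples. Alternating signs give the word $\U\D\D\U\U\D$ or its
opposite, for which there are four splittings: the first letter goes with one of
the next two and with one of the two after them. In all other cases, a change of
half-turn gives $\U\D\U\D\U\D$, whose splittings are $123|456$ and $145|236$.
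\end{proof}

We now walk counterclockwise around $C$, staying just inside the boundary, and
following a small circular arc at each vertex that belongs to $X$.

The word changes when one leaves $C$, so each edge of $C$ lies in a segment. In
particular, a point of $X$ on the boundary of $C$ is a vertex, and every other
vertex is a crossing. Let $\theta$ be the direction of an edge. Seen from just
inside $C$, the endpoint of the segment that lies ahead gives a $\D$ just before
$\theta$, and the one that lies behind gives a $\U$ just after $\theta$.
Exchanging these letters takes us out of $C$, so they belong to consecutive blocks
$j$ and $j+1$, and
\begin{equation}\label{eq:edge}
s_j=s_{j+1}=+ .
\end{equation}
We call $j$ the {\em index} of the edge and $(s_{j+2},s_{j+3},s_{j+4})$ the
current {\em state}. At a vertex, the index passes from $j$ to some $j+\gamma$,
and we call $\gamma$ the {\em gap} of the vertex.

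\begin{lemma}\label{lem:vertex}
At a vertex of $C$ that is not in $X$, the gap $\gamma$ is $1$, $2$ or $3$, and
the state on arrival is not $(-,-,+)$. If $\gamma=3$, then $s_{j+2}=+$.
\end{lemma}

\begin{proof}
No chord ends at the vertex, by genericity. The next edge has its direction in
$(\theta,\theta+\pi)$, so $1\leq\gamma\leq4$. We must have
$s_{j+\gamma}=s_{j+\gamma+1}=+$. As $s_{j+5}=-$, this excludes both $\gamma=4$ and
the state $(-,-,+)$.

Suppose that $\gamma=3$ and $s_{j+2}=-$. The blocks $j,\ldots,j+4$ read
$\U\D\,\U\D\,\D\U\,\U\D\,\U\D$. Crossing the lines of both edges near the vertex
exchanges the second and third letters, and also the eighth and ninth. This gives
$\U\U\,\D\D\D\,\U\U\U\,\D\D$. Starting the half-turn two letters later, we read
$\D\D\D\,\U\U\U\,\D\D\D\D$, which contradicts Lemma \ref{lem:runs}.
\end{proof}

\begin{lemma}\label{lem:point}
Let $\z\in X$ be a vertex of $C$. The state on arrival at $\z$ is one of the five
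below. It determines the gap $\gamma$, the number $\ell$ of chords ending at $\z$,
and the number $e$ of indices raised early while going around $\z$. The weight of
$\z$ is at least the number in the last column.
$$\begin{array}{c|ccc|c}
\mbox{\textup{state}}&\gamma&\ell&e&w(\z)\geq\\ \hline
(+,+,+)&4&1&0&6\\
(+,+,-)&3&2&0&8\\
(-,+,-)&3&2&1&16\\
(+,-,-)&2&3&1&12\\
(-,-,-)&1&4&3&20
\end{array}$$
\end{lemma}

\begin{proof}
Write $B_i$ for the $i$th block on arrival. The point $\z$ is the endpoint that
lies ahead. It therefore gives the $\D$ of $B_j$, and also the $\U$ of
$B_{j+5}=\D\U$. The walk goes clockwise around $\z$. Hence this $\U$ moves
backwards through the letters of the nine other points, whose order does not
change.

It first passes the $\D$ of $B_{j+5}$, which raises $j+5$. Whenever it then meets
a block $\D\U$, it passes the $\U$ with no effect, and next passes the $\D$, which
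raises the index of that block. When it meets a block $\U\D$, the walk has reached
the next edge. Thus $j+\gamma$ is the largest of the indices $j+1,\ldots,j+4$ that
has the sign $+$ on arrival, and the indices raised are
$j+5,j+4,\ldots,j+\gamma+1$, in this order. This gives $\gamma$, $\ell$ and $e$.
For the last row, note that $s_j=-$ once $j+5$ has been raised.

Start the half-turn just after the $\U$ of $B_{j+1}$. The word of the nine other
points at $\z$ is then
$$\D\,B_{j+2}\,B_{j+3}\,B_{j+4}\,\D\,\D .$$
For the states $(-,+,+)$, $(+,-,+)$ and $(-,-,+)$, it reads respectively
$$\D\D\,\U\U\,\underline{\D}\,\U\,\D\D\D,\qquad
\D\,\underline{\U}\,\D\D\,\U\U\,\D\D\D,\qquad
\D\D\,\underline{\U}\,\D\,\U\U\,\D\D\D .$$
Deleting the underlined letter leaves two runs of length three and one of length
two. By choosing a regular point close to $\z$, we can insert the letter of $\z$
at any place and with either value, and so complete the short run. Lemma
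\ref{lem:runs} therefore excludes these three states.

For the five other states, we split the word into three alternating triples. Each
such splitting, together with the part $\{\z\}$, is a Tverberg partition. Number
the runs from left to right. Three letters taken from runs $a<b<c$ alternate when
$b-a$ and $c-b$ are odd. The following table lists splittings by the runs they
use.
$$\begin{array}{c|l|l}
\mbox{state}&\mbox{lengths of the runs}&\mbox{splittings}\\ \hline
(+,+,+)&1,1,1,1,1,1,3&127|347|567\\
(+,+,-)&1,1,1,1,2,1,2&125|347|567,\quad127|345|567\\
(-,+,-)&2,2,2,1,2&123|125|345\\
(+,-,-)&1,1,2,1,1,1,2&123|347|567,\quad125|347|367,\quad127|345|367\\
(-,-,-)&2,1,1,1,1,1,2&123|147|567,\quad125|147|367,\quad125|167|347,\\
&&127|145|367,\quad127|167|345
\end{array}$$
Permuting the points inside each run, every entry yields as many partitions as the
product of the factorials of the lengths. The totals are $6$, $8$, $16$, $12$ and
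$20$.
\end{proof}

\begin{lemma}\label{lem:edge}
Suppose that $\ell$ chords end in the relative interior of an edge of $C$, and
that $e$ of the corresponding indices are raised early. The weights of these
$\ell$ ends sum to at least $2\ell+2e$.
\end{lemma}

\begin{proof}
Let the edge have direction $\theta$ and index $j$. Such a chord has no endpoint
in common with the segment of the edge, so it changes one of
$s_{j+2},s_{j+3},s_{j+4}$. The directions of these three blocks lie in
$(\theta,\theta+\pi)$. For such directions, $g$ can only increase when $\x$ moves
in the direction $\theta$. The sign therefore passes from $-$ to $+$.

Delete the letters of the two segments. The blocks $j$ and $j+1$ merge into one
block of sign $+$, followed by the two unchanged blocks of the state. By Lemma
\ref{lem:weight}, the end of the chord has weight $4$ if their signs are $(-,+)$,
and weight $2$ otherwise.

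By \eqref{eq:edge}, only $j+4$ can be raised early. Hence $e\leq1$, and it
suffices to find one end of weight $4$ when $j+4$ is raised with $s_{j+2}=-$. If
$s_{j+3}=+$ at that moment, this very end has weight $4$. Otherwise the state
becomes $(-,-,+)$. By Lemmas \ref{lem:vertex} and \ref{lem:point}, the edge cannot
finish in this state. So the next chord on the edge raises $j+2$ or $j+3$, and in
both cases its end has weight $4$.
\end{proof}

\section{The Dutch cheese conjecture for ten points}
\label{sec:cheese}

Theorem \ref{thm:main} will follow from Theorem \ref{thm:separated} and the next
statement.

\begin{theorem}\label{thm:gap}
A generic set $X$ of ten points in the plane that is not separated has at least
$38$ Tverberg partitions into four parts.
\end{theorem}

We first treat the case in which the blocks cannot be numbered consistently
throughout $C$.

\begin{lemma}\label{lem:inside}
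If $X$ is as in Theorem \ref{thm:gap} and some $\z\in X$ is interior to $C$, then
$T(X)\geq40$.
\end{lemma}

\begin{proof}
The letters of the nine other points alternate at $\z$. Indeed, if two consecutive
letters were equal, the letter of $\z$ would join them in a run of length three at
a suitable regular point close to $\z$, and that point would not be in $C$.

Number these nine letters in order. Shifting the numbers cyclically amounts to
changing the half-turn, so it preserves alternating triples. The splittings
$$147|258|369,\qquad123|456|789,\qquad123|478|569,\qquad147|238|569$$
have distinct orbits under the shifts, of sizes $1$, $3$, $9$ and $9$. Hence
$w(\z)\geq22$.

For each $\pp\in X\setminus\{\z\}$, consider the last point of $C$ on the segment
from $\z$ to $\pp$. It is either $\pp$ or a crossing with the segment of an edge.
Its weight is at least $2$, by Lemma \ref{lem:weight}, by Lemma \ref{lem:point},
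or by the previous paragraph applied to $\pp$. These nine points are distinct and
differ from $\z$, so $T(X)\geq22+18$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:gap}]
By Lemma \ref{lem:inside}, we may assume that the points of $X$ lying in $C$ are
vertices. Then $C\setminus X$ is convex, and the blocks can be numbered
continuously on all of it. Every chord has its two ends on the boundary.

The two letters of a chord stay in the same block all along it, since any other
spanned line that meets it in the interior of $C$ involves two other points. The
number of this block modulo $5$ is the {\em type} of the chord. The sign $s_i$
changes exactly across the chords of type $i$.

We count the following objects:
\begin{itemize}
\item $L$ is the number of chords;
\item $I$ is the number of crossings in the interior of $C$;
\item $E$ is the number of times an index is raised early during one tour of $C$;
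\item $P$ is the number of vertices in $X$ at which the state on arrival is
$(-,+,-)$.
\end{itemize}

A vertex not in $X$ has weight at least $2=2\lceil\gamma/3\rceil$. The table of
Lemma \ref{lem:point} shows that a vertex in $X$ has weight at least
$2\lceil\gamma/3\rceil+2\ell+2e$, and at least $6$ more if its state is $(-,+,-)$.
The ends of chords that are not vertices are covered by Lemma \ref{lem:edge}, and
each interior crossing has weight at least $2$. As there are $2L$ ends of chords
in all,
\begin{equation}\label{eq:count}
T(X)\geq2\sum_{\mbox{\tiny vertices}}\lceil\gamma/3\rceil+4L+2E+2I+6P .
\end{equation}
We now prove three inequalities.

\smallskip

{\em First, $\sum\lceil\gamma/3\rceil\geq4$.} During one tour, the direction of
the edge increases by $2\pi$, which corresponds to ten blocks. The gaps therefore
sum to $10$.

\smallskip

{\em Second, $E+I\geq L$.} Take a chord of type $i$. The walk crosses it once near
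each end, in opposite directions. So $i$ is raised at one end and $i+5$ at the
other. If either is raised early, assign that event to the chord. If not, then
$s_{i-2}=+$ near the first end, while $s_{i-2}=-s_{i+3}=-$ near the second. The
chord must then cross a chord of type $i-2$ in the interior of $C$, and we assign
this crossing to it. The same crossing is not assigned to the other chord, because
$i-4\not\equiv i\pmod5$. The assignment is thus injective.

\smallskip

{\em Third, $L+P\geq5$.} Suppose that some type has no chord. The corresponding
signs are constant on $C$, and we can choose an integer $i$ of this type with
$s_i=-$. Repeat the tour periodically, adding $10$ to the indices at each turn. By
\eqref{eq:edge}, no edge has index $i$ or $i-1$. Hence there is a vertex at which
the index passes from $j$ to $j+\gamma$ with
$$j+2\leq i\leq j+\gamma-1 .$$
By Lemma \ref{lem:vertex}, this vertex belongs to $X$. In the table of Lemma
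\ref{lem:point}, the only possibility is the state $(-,+,-)$, with $i=j+2$. So
each type with no chord gives a vertex counted by $P$, and this vertex determines
the type.

\smallskip

Substituting the three inequalities in \eqref{eq:count}, we get
$$T(X)\geq8+6L+6P\geq38 .\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
For a generic set, apply Theorem \ref{thm:separated} if it is separated and
Theorem \ref{thm:gap} if it is not. An arbitrary family of ten points is a limit
of generic ones. Along a subsequence, the same $36$ partitions of the labels are
Tverberg partitions. By compactness, they remain so in the limit.
\end{proof}

\subsection*{Remark:} Theorem \ref{thm:separated} holds for every $q$, whereas the
five signs are special to ten points: for $q\geq5$, the number of points on one
side of a line through a centerpoint can take more than three values. We do not
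know whether every generic planar set that minimizes the number of Tverberg
partitions is separated. By Theorem \ref{thm:separated}, a positive answer would
prove the conjecture in the plane.

\end{document}
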